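\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}

\title[Constant Principal Curvatures in Product Spaces]
{Classification of Hypersurfaces with Constant Principal Curvatures
in $\s^m\times\R$ and $\h^m\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the hypersurfaces with constant principal curvatures in
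$\s^m\times\R$ and $\h^m\times\R$ for every $m\geq2$. They are the slices, the
cylinders over isoparametric hypersurfaces and, in $\h^m\times\R$, a
one-parameter family of graphs foliated by horospheres. The result is local, and
nothing is assumed about the angle function or about the number and the
multiplicities of the principal curvatures. It follows that Cartan's theorem
holds in these spaces: a hypersurface has constant principal curvatures if and
only if it is isoparametric. The proof combines a Cartan-type identity with a
maximum principle for the angle function which does not require completeness.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper deals with hypersurfaces $\phi:M^m\hookrightarrow
L^m(\varepsilon)\times\R$, $m\geq2$, where $L^m(1)=\s^m$ and $L^m(-1)=\h^m$. A
hypersurface has \textit{constant principal curvatures} if the eigenvalues of
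its shape operator $A$ do not depend on the point. It is \textit{isoparametric}
if, locally, it and all the sufficiently close parallel hypersurfaces have
constant mean curvature. Cartan \cite{Cartan} proved that the two conditions are
equivalent in space forms; we refer to \cite{CR,Chi} for the classification in
that setting. In other ambient spaces both implications can fail. Complex
projective spaces contain isoparametric hypersurfaces with non-constant
principal curvatures \cite{Wang}, and there are conformally flat manifolds which
contain non-isoparametric hypersurfaces with constant principal curvatures
\cite{RV}. Thus in $L^m(\varepsilon)\times\R$ there are two distinct
classification problems.

We take $M^m$ connected and oriented, with unit normal $\eta$. The unit vector
field $\partial_t$ of the factor $\R$ splits along $M^m$ as
\[
\partial_t=T+u\,\eta\,,\qquad u=\cos\alpha\,,
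\]
where $T$ is tangent to $M^m$ and $\alpha$ is the \textit{angle function}.
De Lima and Pipoli classified the isoparametric hypersurfaces by means of the
following result.

\begin{theorem}[\cite{dLP}]\label{Th-dLP}
A connected isoparametric hypersurface of $L^m(\varepsilon)\times\R$ has
constant angle function and constant principal curvatures.
\end{theorem}

The second problem was solved for $m=2$ by Dom\'inguez-V\'azquez and Manzano
\cite{DVM}, for $m\neq3$ and at most three distinct principal curvatures by
Chaves and Santos \cite{CS}, and for $m=3$ by Manfio, dos Santos, dos Santos and
Van der Veken \cite{MSSV}. In particular, these works give:

\begin{theorem}[\cite{CS,DVM,MSSV}]\label{Th-known}
Let $M^m$ be a hypersurface of $L^m(\varepsilon)\times\R$ with constant
principal curvatures, at most three of which are distinct. Then $M^m$ is
isoparametric.
\end{theorem}

There are also results under extra hypotheses, namely that $T$ is a principal
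direction \cite{CS}, that $\alpha$ is constant \cite{dLP}, or that the
hypersurface is conformal-biharmonic \cite{BMNOR}. As far as we know, the
general problem has remained open in every dimension $m\geq4$. The difficulty is
to control the angle function, and this is done by our main result.

\begin{theorem}\label{Th-angle}
Let $m\geq2$ and let $\phi:M^m\hookrightarrow L^m(\varepsilon)\times\R$ be a
hypersurface with constant principal curvatures. Then its angle function is
constant.
\end{theorem}

To turn this into a classification we use a construction of Tojeiro. Let
$f_s:M^{m-1}\to L^m(\varepsilon)$ be a family of parallel hypersurfaces, with
principal curvatures $\kappa_1,\dots,\kappa_{m-1}$. Given a function $a(s)$ with
$a'>0$, set
\begin{equation}\label{eq-Tojeiro}
\phi(x,s)=\big(f_s(x),a(s)\big)\,,\qquad \rho=\frac{a'}{\sqrt{1+a'^2}}\,.
\end{equation}

\begin{theorem}[\cite{Tojeiro}]\label{Th-Tojeiro}
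Suppose that $u$ and $T$ vanish nowhere and that $T$ is a principal direction.
Then the hypersurface is locally of the form \eqref{eq-Tojeiro}. Moreover,
$|T|=\rho$ and, for a suitable orientation, the principal curvatures are
$-\rho\kappa_1,\dots,-\rho\kappa_{m-1}$ and $\rho'$.
\end{theorem}

We then obtain the complete list.

\begin{theorem}\label{Th-classification}
Let $m\geq2$. A hypersurface of $L^m(\varepsilon)\times\R$ has constant
principal curvatures if and only if it is locally congruent to one of the
following:
\begin{itemize}
\item[{\rm (i)}] the slice $L^m(\varepsilon)\times\{0\}$;
\item[{\rm (ii)}] a cylinder $M^{m-1}\times\R$ over an isoparametric
hypersurface $M^{m-1}$ of $L^m(\varepsilon)$;
\item[{\rm (iii)}] for $\varepsilon=-1$ only, the graph $t=a_0\log y$ over the
upper half-space $\h^m=\{(x,y):x\in\R^{m-1},\ y>0\}$, where $a_0>0$ is a
constant.
\end{itemize}
\end{theorem}

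\begin{corollary}\label{Cor-Cartan}
A hypersurface of $L^m(\varepsilon)\times\R$ has constant principal curvatures
if and only if it is isoparametric. In this case it has at most seven distinct
principal curvatures if $\varepsilon=1$, and at most three if $\varepsilon=-1$.
\end{corollary}

Our setting follows, and one step of our argument resembles, the work of
Branding, Montaldo, Oniciuc and Ratto
\cite{BMOR} on biconservative and biharmonic hypersurfaces. When $T$ is a
principal direction, they reduce their curvature conditions to algebraic
relations, which they differentiate with the help of the Riccati equation
\begin{equation}\label{eq-Riccati}
\kappa_i'=\varepsilon+\kappa_i^2
\end{equation}
of the family $f_s$. For hypersurfaces of constant angle, two differentiations
are enough to reach a contradiction of signs.

In our problem $T$ is not known to be a principal direction. However, $AT=0$ at
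a maximum point of $u$, and at such a point \eqref{eq-Riccati} survives with an
additional positive semidefinite term. We show that two differentiations of a
suitable algebraic relation still give a contradiction of signs. Since $M^m$ may
be incomplete, neither a maximum point nor the Omori--Yau principle used in
\cite{BMOR} is at our disposal. We replace them by maximizing $u$ on a compact
algebraic set which contains all the jets of the hypersurface
(Proposition~\ref{Prop-max}).

\begin{remark}
Some other ingredients have classical models. Lemma~\ref{Lem-Cartan} is an
analogue of Cartan's fundamental formula, and the choice of a principal
curvature in the case $\varepsilon=-1$ imitates his argument in $\h^m$ (see
\cite{Cartan,CR}). Lemma~\ref{Lem-bound} iterates the computations of Simons and
Peng--Terng (see \cite{PT}). The passage from a geometric structure to the space
of its invariants belongs to Cartan's method of equivalence (see \cite{Bryant}).
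\end{remark}

Our sign conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Delta=-\trace\nabla^2$.

\section{Proofs of the results}

We first fix the notation. Let $M^m$ have constant principal curvatures
$\lambda_1,\dots,\lambda_m$, repeated according to multiplicity, and put
$d_{ij}=\lambda_i-\lambda_j$. The eigenspaces of $A$ form smooth bundles. A
\textit{principal frame} is an orthonormal frame with $Ae_i=\lambda_ie_i$. In
such a frame we write
\[
T_i=\langle T,e_i\rangle\,,\quad
A_{ij,k}=\langle(\nabla_{e_k}A)e_i,e_j\rangle\,,\quad
A_{ij,kl}=\langle(\nabla^2_{e_l,e_k}A)e_i,e_j\rangle\,,
\]
and similarly for higher derivatives. Since $\partial_t$ is a parallel unit
field,
\begin{equation}\label{eq-T}
\nabla_XT=u\,AX\,,\qquad \grad u=-AT\,,\qquad u^2+|T|^2=1\,.
\end{equation}
The Codazzi equation is
\begin{equation}\label{eq-Codazzi}
A_{ij,k}-A_{ik,j}=\varepsilon u\,(T_j\delta_{ik}-T_k\delta_{ij})\,.
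\end{equation}
The Gauss equation expresses $R$ polynomially in $A$ and $T$. For $i\neq j$ it
gives the sectional curvature
\begin{equation}\label{eq-Gauss}
K_{ij}=\lambda_i\lambda_j+\varepsilon\,(1-T_i^2-T_j^2)\,.
\end{equation}

As the $\lambda_i$ are constant, we have
\begin{equation}\label{eq-connection}
A_{ij,k}=d_{ij}\,\langle\nabla_{e_k}e_i,e_j\rangle\,.
\end{equation}
In particular, $A_{ij,k}=0$ whenever $\lambda_i=\lambda_j$. Hence
\eqref{eq-Codazzi} yields
\begin{equation}\label{eq-iji}
A_{ij,i}=\varepsilon u\,T_j\qquad(i\neq j)\,,
\end{equation}
and therefore
\begin{equation}\label{eq-multiple}
u\,T_j=0\quad\text{if $\lambda_j$ is not simple.}
\end{equation}
For pairwise distinct indices, $A_{ij,k}$ is symmetric in $i,j,k$, so it
vanishes unless $\lambda_i,\lambda_j,\lambda_k$ are pairwise distinct.

Finally, differentiating $\grad u=-AT$ and using \eqref{eq-Codazzi}, we find
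\begin{equation}\label{eq-N}
N:=-\Hess u=\nabla_TA+u\,\big(A^2+\varepsilon|T|^2\,\mathrm{Id}
-\varepsilon\,T\otimes T\big)\,.
\end{equation}
On a hypersurface \eqref{eq-Tojeiro} of constant angle we have $N=0$, and
\eqref{eq-N} becomes the Riccati equation \eqref{eq-Riccati}.

\subsection{A Cartan-type identity}
For $\lambda_i\neq\lambda_j$ we define
\begin{equation}\label{eq-G}
G_{ij}=\lambda_i\lambda_j+\varepsilon\,(1+u^2-T_i^2-T_j^2)
-\varepsilon\,\frac{\lambda_iT_i^2-\lambda_jT_j^2}{d_{ij}}
+\frac{2u^2(T_i^2+T_j^2)}{d_{ij}^2}\,.
\end{equation}

\begin{lemma}\label{Lem-Cartan}
In every principal frame, if $\lambda_i\neq\lambda_j$ then
\begin{equation}\label{eq-GA}
G_{ij}=2\sum_{k:\,\lambda_k\neq\lambda_i,\lambda_j}
\frac{A_{ij,k}^2}{d_{ik}\,d_{jk}}\,.
\end{equation}
Consequently, for each $i$,
\begin{equation}\label{eq-Cartan}
C_i:=\sum_{j:\,\lambda_j\neq\lambda_i}\frac{G_{ij}}{d_{ij}}=0\,.
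\end{equation}
\end{lemma}

\begin{proof}
We differentiate $A_{jj,i}=0$ along $e_i$. By \eqref{eq-connection} and
\eqref{eq-iji},
\begin{equation}\label{eq-jjii}
A_{jj,ii}=-2\sum_{k:\,\lambda_k\neq\lambda_j}\frac{A_{jk,i}^2}{d_{jk}}
=\frac{2u^2T_j^2}{d_{ij}}
-2\sum_{k:\,\lambda_k\neq\lambda_i,\lambda_j}\frac{A_{ij,k}^2}{d_{jk}}\,,
\end{equation}
and the same holds with $i$ and $j$ exchanged. By \eqref{eq-T},
$\langle\nabla_{e_i}(uT),e_i\rangle=\lambda_i(u^2-T_i^2)$. So the covariant
derivative of \eqref{eq-Codazzi} gives
\[
A_{ij,ji}=A_{jj,ii}+\varepsilon\lambda_i(u^2-T_i^2)\,,\qquad
A_{ij,ij}=A_{ii,jj}+\varepsilon\lambda_j(u^2-T_j^2)\,.
\]
The Ricci identity $A_{ij,ji}-A_{ij,ij}=-d_{ij}K_{ij}$ now reads
\[
d_{ij}\,(K_{ij}+\varepsilon u^2)-\varepsilon\,(\lambda_iT_i^2-\lambda_jT_j^2)
+A_{jj,ii}-A_{ii,jj}=0\,.
\]
We insert \eqref{eq-Gauss} and \eqref{eq-jjii}, use
$1/d_{jk}-1/d_{ik}=d_{ij}/(d_{ik}d_{jk})$ and divide by $d_{ij}$. This proves
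\eqref{eq-GA}. Then \eqref{eq-Cartan} follows because
$A_{ij,k}^2/(d_{ij}d_{ik}d_{jk})$ is skew-symmetric in $j$ and $k$.
\end{proof}

\subsection{A maximum principle without completeness}
We need two facts about the higher derivatives of $A$.

\begin{lemma}\label{Lem-finite}
In a principal frame, the components of $\nabla^{m+1}A$ are polynomials, with
constant coefficients, in $u$ and in the components of
$T,\nabla A,\dots,\nabla^mA$.
\end{lemma}

\begin{proof}
Let us call such polynomials \textit{lower order terms}. By \eqref{eq-T},
\eqref{eq-Codazzi}, the Ricci identities and the Gauss equation, a permutation
of the $m+3$ indices changes a component of $\nabla^{m+1}A$ only by lower order
terms. Two of these indices must be equal, so it is enough to consider
$A_{ii,k_1\dots k_{m+1}}$. The minimal polynomial $\Pi$ of $A$ has constant
coefficients and simple roots. If we differentiate $\Pi(A)=0$ covariantly $m+1$
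times and take the $(i,i)$ entry, we see that
$\Pi'(\lambda_i)A_{ii,k_1\dots k_{m+1}}$ is a lower order term. As
$\Pi'(\lambda_i)\neq0$, the lemma follows.
\end{proof}

\begin{lemma}\label{Lem-bound}
For each $r\geq1$ there is a polynomial $Q_r$, with constant coefficients, in
$u$ and in the components of $T,\nabla A,\dots,\nabla^rA$, such that
\begin{equation}\label{eq-Qr}
|\nabla^rA|^2=Q_r
\end{equation}
in every principal frame, and $Q_r$ has degree at most one in the components of
$\nabla^rA$.
\end{lemma}

\begin{proof}
Consider the tensor products of copies of the metric and of
$u,T,A,\nabla A,\dots,\nabla^rA$ in which the total number of derivatives is at
most $s$. We say that a tensor has \textit{type $(r,s)$} if it is a linear
combination, with constant coefficients, of contractions of such products. By
\eqref{eq-T}, $\nabla$ maps type $(r,s)$ to type $(r+1,s+1)$, and $\Delta u$,
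$\Delta T$ have type $(1,1)$.

The tensors $R$ and $\nabla(uT)$ have type $(0,0)$. Since $\trace A$ is
constant, \eqref{eq-Codazzi} and the Ricci identity show that $\Delta A$ has
type $(0,0)$ as well. The difference $\Delta\nabla^jA-\nabla^j\Delta A$ is a
combination of contractions of $\nabla^lR\otimes\nabla^{j-l}A$ with
$0\leq l\leq j$. Hence $\Delta\nabla^jA$ has type $(j,j)$ for every $j$. By the
product rule, $\Delta$ therefore maps type $(r,s)$ to type $(r+1,s+2)$.

We claim that $|\nabla^rA|^2$ has type $(r,2r-2)$ for $r\geq1$. We use
\[
|\nabla^{r+1}A|^2=\langle\Delta\nabla^rA,\nabla^rA\rangle
-\tfrac12\,\Delta|\nabla^rA|^2\,.
\]
For $r=0$ the last term vanishes, so $|\nabla A|^2$ has type $(0,0)$. If the
claim holds for some $r\geq1$, the two terms on the right have types $(r,2r)$
and $(r+1,2r)$, so it holds for $r+1$. Finally, a product with at most $2r-2$
derivatives contains $\nabla^rA$ at most once.
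\end{proof}

Suppose now that $U=\{u>0\}$ is not empty, and let $\mathcal F$ be the bundle of
principal frames over $U$. Projecting $\nabla$ onto the eigenbundles of $A$
defines a connection on $\mathcal F$. Let $D_k$ be the vector field on
$\mathcal F$ whose value at a frame is the horizontal lift of its $k$-th vector.
The components of a tensor $\Theta$ are functions on $\mathcal F$, and
\eqref{eq-connection} gives
\begin{equation}\label{eq-D}
D_k\Theta_{i_1\dots i_r}=\Theta_{i_1\dots i_r,k}
+\sum_{s=1}^r\ \sum_{l:\,\lambda_l\neq\lambda_{i_s}}
\frac{A_{i_sl,k}}{d_{i_sl}}\,\Theta_{i_1\dots l\dots i_r}\,,
\end{equation}
where $l$ stands in the $s$-th place. We collect components in the map
\[
J=(u,T,\nabla A,\dots,\nabla^mA):\mathcal F\to\R^n\,,
\]
and we denote the coordinates of $\R^n$ by the same symbols
$u,T_i,A_{ij,k},\dots$. By \eqref{eq-T}, \eqref{eq-D} and
Lemma~\ref{Lem-finite}, there are polynomial vector fields $X_1,\dots,X_m$ on
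$\R^n$ such that
\begin{equation}\label{eq-X}
D_k(f\circ J)=(X_kf)\circ J
\end{equation}
for every polynomial $f$.

Let $\mathcal I$ be the ideal of the polynomials which vanish on
$J(\mathcal F)$, and let $Z\subset\R^n$ be its zero set. Thus
$J(\mathcal F)\subset Z$, and \textit{every polynomial identity between the
components of $J$ which holds on $\mathcal F$ also holds on $Z$}. Moreover,
$X_k\mathcal I\subset\mathcal I$ by \eqref{eq-X}, so these identities may be
differentiated along the $X_k$. We regard $G_{ij}$, $C_i$ and the entries of the
symmetric matrix $N$ as polynomials on $\R^n$, by means of \eqref{eq-G},
\eqref{eq-Cartan} and the right-hand side of \eqref{eq-N}.

\begin{proposition}\label{Prop-max}
The set $Z$ is compact. At a point $p\in Z$ where $u|_Z$ attains its maximum, we
have $u>0$,
\begin{equation}\label{eq-max}
\lambda_jT_j=0\,,\qquad -X_kX_ju=\lambda_jX_kT_j=N_{jk}
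\qquad(1\leq j,k\leq m)\,,
\end{equation}
and the matrix $N$ is positive semidefinite.
\end{proposition}

\begin{proof}
On $Z$ we have $u^2+|T|^2=1$, and \eqref{eq-Qr} holds for $1\leq r\leq m$. If
the coordinates of order less than $r$ are bounded on $Z$, then \eqref{eq-Qr}
gives $|\nabla^rA|^2\leq \mathrm{const}\cdot(1+|\nabla^rA|)$ on $Z$, so those of
order $r$ are bounded too. By induction, the closed set $Z$ is compact. Clearly
$u(p)\geq\sup_Uu>0$.

Let $X=\sum_k\xi_kX_k$ with constant $\xi_k$, and let $\gamma$ be the integral
curve of $X$ with $\gamma(0)=p$. For $f\in\mathcal I$ the function
$f\circ\gamma$ is real analytic, and its derivatives $(X^rf)(p)$ at $0$ vanish
for all $r\geq0$. Hence $\gamma$ lies in $Z$. It follows that $Xu=0$ and
$X^2u\leq0$ at $p$.

By \eqref{eq-T}, $X_ju+\lambda_jT_j\in\mathcal I$. So, at $p$, we have
$\lambda_jT_j=0$ and $-X_kX_ju=\lambda_jX_kT_j$. Formula \eqref{eq-D} for
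$\Theta=AT=-\grad u$ shows that, on $Z$,
\[
\lambda_jX_kT_j=N_{jk}
+\sum_{l:\,\lambda_l\neq\lambda_j}\frac{A_{jl,k}}{d_{jl}}\,\lambda_lT_l\,.
\]
The sum vanishes at $p$. This proves \eqref{eq-max}, and
$\sum_{j,k}N_{jk}\xi_j\xi_k=-X^2u\geq0$ at $p$.
\end{proof}

We stress that $p$ need not correspond to a point of $M^m$. Only polynomial
identities and Proposition~\ref{Prop-max} will be used at $p$.

\subsection{Constancy of the angle: the proof of Theorem~\ref{Th-angle}}
Suppose that $u$ is not constant. Then $u\neq0$ and $AT\neq0$ at some point, and
in particular $A\neq0$. After reversing $\eta$ and relabelling, we may assume
that
\[
\lambda:=\lambda_1=\max_j|\lambda_j|>0\,.
\]
The reflection $t\mapsto-t$, applied to both $\phi$ and $\eta$, preserves $A$
and changes the sign of $u$. So we may also assume that
\begin{equation}\label{eq-absurd}
AT\ \text{does not vanish identically on}\ U=\{u>0\}\,.
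\end{equation}
Let $p$ be as in Proposition~\ref{Prop-max}. Unless we say otherwise, all
quantities are now evaluated at $p$. We put
\[
b=|T|^2=1-u^2\,,\qquad c=1+u^2\,,\qquad d_j=\lambda-\lambda_j\,,
\]
and we let $m_0\geq0$ be the multiplicity of $0$ as a principal curvature.

\smallskip
\noindent\textit{Step 1: the identities at $p$.}
By \eqref{eq-max}, $T_j=0$ whenever $\lambda_j\neq0$. If $b>0$, then $0$ is a
principal curvature, and it is simple by \eqref{eq-multiple}. In that case we
label it $\lambda_m$, so that $T_m^2=b$. Thus, whether or not $b=0$, we have
$T_j^2=b$ for each $j$ with $\lambda_j=0$.

The diagonal entries of $\nabla_TA$ vanish, so \eqref{eq-N} gives
\begin{equation}\label{eq-Njj}
N_{jj}=u\,(\lambda_j^2+\varepsilon b)\geq0\qquad(\lambda_j\neq0)\,.
\end{equation}
If $\lambda_j$ is not simple, then $T_j\in\mathcal I$ by \eqref{eq-multiple},
and so $N_{jj}=\lambda_jX_jT_j=0$. In other words,
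\begin{equation}\label{eq-simple}
N_{jj}>0\quad\Longrightarrow\quad\lambda_j\ \text{is simple.}
\end{equation}

Let $\lambda_i\neq0$. By \eqref{eq-G}, $G_{ij}=\lambda_i\lambda_j+\varepsilon c$
if $\lambda_j\neq0,\lambda_i$, while $G_{ij}=2u^2(\varepsilon+b/\lambda_i^2)$ if
$\lambda_j=0$. Hence \eqref{eq-Cartan} becomes
\begin{equation}\label{eq-Cartan-p}
\sum_{j:\,\lambda_j\neq0,\lambda_i}
\frac{\lambda_i\lambda_j+\varepsilon c}{\lambda_i-\lambda_j}
+2\varepsilon\,m_0\,u^2\,\frac{\lambda_i^2+\varepsilon b}{\lambda_i^3}=0
\qquad(\lambda_i\neq0)\,.
\end{equation}

\smallskip
\noindent\textit{Step 2: two differentiations of $C_1$.}
In this step we assume that $N_{11}>0$. By \eqref{eq-Njj}, this is true if
$\varepsilon=1$ or $b=0$. Then $\lambda$ is simple, and $d_j>0$ for $j\geq2$.

By \eqref{eq-max}, $X_1(u^2)=0$ and $X_1^2(u^2)=-2uN_{11}$. We also have
$X_1(T_j^2)=0$ for all $j$. This is obvious when $T_j=0$, and for the only
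possible remaining index it follows from $u^2+|T|^2-1\in\mathcal I$. We define
\[
w_j=\frac{X_1^2(T_j^2)}{2uN_{11}}\,.
\]
The same element of $\mathcal I$ shows that $\sum_jw_j=1$. For $\lambda_j\neq0$,
\eqref{eq-max} gives
\begin{equation}\label{eq-w}
w_j=\frac{N_{1j}^2}{\lambda_j^2\,uN_{11}}\,.
\end{equation}
Since $N$ is positive semidefinite, $N_{1j}^2\leq N_{11}N_{jj}$. Together with
\eqref{eq-Njj}, this yields
\begin{equation}\label{eq-w-bounds}
w_1=1+\frac{\varepsilon b}{\lambda^2}\,,\qquad
\sum_{j\geq2}w_j=-\frac{\varepsilon b}{\lambda^2}\,,\qquad
\lambda_j^2\,w_j\leq\lambda_j^2+\varepsilon b\quad(\lambda_j\neq0)\,.
\end{equation}

Next, set $P(y)=2u^2y^3+\varepsilon\lambda y^2-2\varepsilon y$. As a polynomial
on $\R^n$,
\[
C_1=\sum_{j\geq2}\left[\frac{\lambda\lambda_j+\varepsilon(1+u^2)}{d_j}
+T_1^2\Big(\frac{2u^2}{d_j^3}-\frac{\varepsilon}{d_j}
-\frac{\varepsilon\lambda}{d_j^2}\Big)+T_j^2\,P\Big(\frac1{d_j}\Big)\right].
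\]
This is a polynomial in $u^2,T_1^2,\dots,T_m^2$, and the derivatives of these
variables along $X_1$ vanish at $p$. Therefore the equation $X_1^2C_1=0$,
divided by $2uN_{11}$, reads
\begin{equation}\label{eq-second}
\sum_{j\geq2}\left[-\frac{\varepsilon}{d_j}
+w_1\Big(\frac{2u^2}{d_j^3}-\frac{\varepsilon}{d_j}
-\frac{\varepsilon\lambda}{d_j^2}\Big)+w_j\,P\Big(\frac1{d_j}\Big)\right]
=\frac{2b}{\lambda^3}\,.
\end{equation}

If $b=0$, then $u=1$ and $T=0$, so $X_1^2(T_j^2)=2(X_1T_j)^2\geq0$ for all $j$.
Then \eqref{eq-w-bounds} forces $w_1=1$ and $w_j=0$ for $j\geq2$, and
\eqref{eq-second} reduces to
\begin{equation}\label{eq-second-0}
\sum_{j\geq2}\frac1{d_j}\Big(\frac{2}{d_j^2}-2\varepsilon
-\frac{\varepsilon\lambda}{d_j}\Big)=0\qquad(b=0)\,.
\end{equation}

\smallskip
\noindent\textit{Step 3: the case $\varepsilon=-1$.}
Every term of \eqref{eq-second-0} is positive. Hence $b>0$ and $m_0=1$.

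Among the positive principal curvatures, choose $\lambda_i$ which minimizes
$|\log(\lambda_i/\sqrt c)|$. No principal curvature lies strictly between
$\lambda_i$ and $c/\lambda_i$, so
\[
\frac{\lambda_i\lambda_j-c}{\lambda_i-\lambda_j}
=-\lambda_i\,\frac{\lambda_j-c/\lambda_i}{\lambda_j-\lambda_i}\leq0
\qquad(\lambda_j\neq\lambda_i)\,.
\]
By \eqref{eq-Njj}, the last term of \eqref{eq-Cartan-p} is non-positive as well.
So all the terms of \eqref{eq-Cartan-p} vanish. This means that $\lambda_i^2=b$
and that each nonzero principal curvature is $\lambda_i$ or $c/\lambda_i$. If
$c/\lambda_i$ occurs, it is also a minimizer, and so its square is $b$ too. We
conclude that
\[
\lambda_1=\dots=\lambda_{m-1}=\sqrt b\,,\qquad\lambda_m=0\,.
\]
If $m\geq3$, then \eqref{eq-multiple} gives $AT=0$ on $U$. If $m=2$, then
$G_{12}=0$ on $U$ by \eqref{eq-GA}. Since $\lambda^2=1-u(p)^2$, this says that
at each point of $U$
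\[
\lambda^2T_1^2=2u^2\big(u^2-u(p)^2\big)\leq0\,,
\]
so again $AT=0$ on $U$. In both cases we contradict \eqref{eq-absurd}.

\smallskip
\noindent\textit{Step 4: a gap below $\lambda$ when $\varepsilon=1$.}
From now on $\varepsilon=1$. All the nonzero principal curvatures are simple, by
\eqref{eq-Njj} and \eqref{eq-simple}. One of them is negative, for otherwise the
left-hand side of \eqref{eq-Cartan-p} would be positive for $i=1$. Let $-\mu$ be
the smallest, so that $0<\mu\leq\lambda$.

We subtract \eqref{eq-Cartan-p} for $-\mu$ from \eqref{eq-Cartan-p} for
$\lambda$, and divide by $\lambda+\mu$. If $\sum^*$ denotes the sum over the $j$
with $\lambda_j\neq0,\lambda,-\mu$, we get
\begin{multline*}
\sideset{}{^*}\sum\frac{\lambda_j^2+c}{(\lambda-\lambda_j)(\mu+\lambda_j)}
+\frac{2m_0u^2}{\lambda+\mu}
\Big(\frac{\lambda^2+b}{\lambda^3}+\frac{\mu^2+b}{\mu^3}\Big)
+\frac{2c}{(\lambda+\mu)^2}\\
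=\frac{2\lambda\mu}{(\lambda+\mu)^2}\leq\frac12\,.
\end{multline*}
No term on the left increases when $\mu$ is replaced by $\lambda$. Hence
\begin{equation}\label{eq-gap}
\sideset{}{^*}\sum\frac{\lambda_j^2+c}{\lambda^2-\lambda_j^2}
+\frac{2m_0u^2w_1}{\lambda^2}+\frac{c}{2\lambda^2}\leq\frac12\,.
\end{equation}
All the terms in \eqref{eq-gap} are non-negative, and each $j\geq2$ with
$\lambda_j>0$ appears in the sum.

\smallskip
\noindent\textit{Step 5: the case $\varepsilon=1$, $b=0$.}
Here $c=2$. Let $j\geq2$. By \eqref{eq-gap}, $\lambda^2\geq2$, so $d_j>1$ if
$\lambda_j\leq0$. If $\lambda_j>0$, then \eqref{eq-gap} gives
$\lambda^2\geq3\lambda_j^2+4>(\lambda_j+1)^2$, and again $d_j>1$. Thus every
term of \eqref{eq-second-0} is negative, which is impossible.

\smallskip
\noindent\textit{Step 6: the case $\varepsilon=1$, $b>0$.}
Here $m_0=1$ and $\lambda_m=0$. For $j\geq2$ we set
\[
x_j=\frac1{d_j}-\frac1\lambda=\frac{\lambda_j}{\lambda\,d_j}\,,
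\]
so that $x_m=0$. Since $G_{1m}=2u^2w_1$, identity \eqref{eq-GA} gives
\[
\sum_{1<j<m}\frac{A_{1m,j}^2}{\lambda_j\,d_j}=-u^2w_1\,.
\]
By \eqref{eq-N}, $N_{1j}^2=b\,A_{1m,j}^2$ for $1<j<m$, while
$uN_{11}=u^2\lambda^2w_1$. So \eqref{eq-w} turns the last equation into
\begin{equation}\label{eq-moment}
\sum_{j\geq2}w_j\,x_j=-\frac{b}{\lambda^3}\,.
\end{equation}

The Taylor expansion of the cubic $P$ at $1/\lambda$ is
\[
P\Big(\frac1{d_j}\Big)=\frac{2u^2}{\lambda^3}-\frac1\lambda
+\frac{6u^2}{\lambda^2}\,x_j
+x_j^2\Big(\lambda+\frac{4u^2}{\lambda}+\frac{2u^2}{d_j}\Big)\,.
\]
By \eqref{eq-w-bounds}, $w_jx_j^2\leq(\lambda_j^2+b)/(\lambda^2d_j^2)$ for
$1<j<m$, and this is trivially true for $j=m$. Using \eqref{eq-moment} and the
value of $\sum_{j\geq2}w_j$ in \eqref{eq-w-bounds}, we obtain
\[
\sum_{j\geq2}w_j\,P\Big(\frac1{d_j}\Big)
\leq\frac{b}{\lambda^3}-\frac{8bu^2}{\lambda^5}
+\sum_{j\geq2}\frac{\lambda_j^2+b}{\lambda^2d_j^2}
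\Big(\lambda+\frac{4u^2}{\lambda}+\frac{2u^2}{d_j}\Big)\,.
\]
Substitution in \eqref{eq-second} gives
\begin{equation}\label{eq-final}
\sum_{j\geq2}\frac{\Phi_j}{d_j}\geq\frac{b}{\lambda^3}
+\frac{8bu^2}{\lambda^5}>0\,,
\end{equation}
where
\[
\Phi_j=-1+w_1\Big(\frac{2u^2}{d_j^2}-1-\frac{\lambda}{d_j}\Big)
+\frac{\lambda_j^2+b}{\lambda^2d_j}
\Big(\lambda+\frac{4u^2}{\lambda}+\frac{2u^2}{d_j}\Big)\,.
\]

We now show that $\Phi_j\leq0$ for each $j\geq2$. Put
$\tau=\lambda_j/\lambda\in[-1,1)$ and $\omega=u^2/\lambda^2$. Then
$d_j=\lambda(1-\tau)$ and $(\lambda_j^2+b)/\lambda^2=w_1-(1-\tau^2)$. Since
$w_1\geq1$, we find
\begin{align*}
\Phi_j&=4\omega w_1\,\frac{2-\tau}{(1-\tau)^2}-1-w_1
-(1+\tau)\Big(1+4\omega+\frac{2\omega}{1-\tau}\Big)\\
&\leq4\omega w_1\,\frac{2-\tau}{(1-\tau)^2}-(3+\tau)\,.
\end{align*}
If $\tau\leq0$, then $(2-\tau)/(1-\tau)^2\leq2\leq3+\tau$, and
$4\omega w_1\leq1$ by \eqref{eq-gap}. So $\Phi_j\leq0$. If $\tau>0$, the $j$-th
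term of the sum in \eqref{eq-gap} is at least $\tau^2$. Thus
$4\omega w_1\leq1-2\tau^2$, and
\begin{align*}
(1-\tau)^2\,\Phi_j&\leq(1-2\tau^2)(2-\tau)-(3+\tau)(1-\tau)^2\\
&=-(1-2\tau)^2-\tau^2(1-\tau)<0\,.
\end{align*}
This contradicts \eqref{eq-final}. Steps 3, 5 and 6 cover all the cases, so $u$
is constant and Theorem~\ref{Th-angle} is proved. \qed

\subsection{The classification: the proofs of Theorem~\ref{Th-classification}
and Corollary~\ref{Cor-Cartan}}

\begin{proof}[Proof of Theorem~\ref{Th-classification}]
Let $M^m$ have constant principal curvatures. By Theorem~\ref{Th-angle}, $u$ is
constant. If $|u|=1$, then $T=0$ and we are in case (i). If $u=0$, then
$\partial_t$ is tangent to $M^m$, which is therefore locally a cylinder
$M^{m-1}\times\R$. Its principal curvatures are $0$ and those of $M^{m-1}$. By
Cartan's theorem, $M^{m-1}$ is isoparametric, and we are in case (ii).

Let $0<|u|<1$. Then $T\neq0$ and $AT=0$. By Theorem~\ref{Th-Tojeiro}, $\phi$ is
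locally of the form \eqref{eq-Tojeiro}, and $\rho=|T|$ is a positive constant.
Thus $a(s)$ is affine and the $\kappa_i$ are constant. Now \eqref{eq-Riccati}
gives $\varepsilon+\kappa_i^2=0$, so $\varepsilon=-1$ and $\kappa_i=\pm1$. The
principal curvatures of $M^m$ are therefore $0$, in the direction of $T$, and
$\pm\rho$.

Suppose that both signs occur, and let $\lambda_i=\rho$. By \eqref{eq-G},
$G_{ij}=0$ if $\lambda_j=0$, and $G_{ij}=-2$ if $\lambda_j=-\rho$. This
contradicts \eqref{eq-Cartan}. Hence the $\kappa_i$ are all equal, and the $f_s$
are open parts of parallel horospheres. Up to an isometry of $\h^m$, these are
$\{y=e^{\pm s}\}$. After a vertical translation and, if needed, a vertical
reflection, we are in case (iii).

Conversely, (i) and (ii) clearly have constant principal curvatures. The graph
(iii) has the form \eqref{eq-Tojeiro} with $f_s(x)=(x,e^s)$ and $a(s)=a_0s$. Up
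to sign, its principal curvatures are $a_0/\sqrt{1+a_0^2}$, with multiplicity
$m-1$, and $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-Cartan}]
An isoparametric hypersurface has constant principal curvatures by
Theorem~\ref{Th-dLP}. For the converse we go through the list in
Theorem~\ref{Th-classification}. The hypersurfaces parallel to a slice are
slices. Those parallel to a cylinder (ii) are the cylinders over the
hypersurfaces parallel to $M^{m-1}$. In case (iii), the gradient of
$t-a_0\log y$ has constant length, so the parallel hypersurfaces are vertical
translates of the graph. In all three cases they have constant mean curvature.

Finally, an isoparametric hypersurface has at most six distinct principal
curvatures in $\s^m$, by M\"unzner's theorem, and at most two in $\h^m$, by
Cartan's (see \cite{CR}). Passing to the cylinder adds at most the value $0$,
while (i) and (iii) have at most two distinct principal curvatures.
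\end{proof}

\end{document}
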